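\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\U}{\mathcal{U}}
\newcommand{\cost}{\mathrm{cost}}

\title{Hyperbolicity of graphs with thin intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has $\nu$-thin intervals if any two shortest paths with the same end-vertices, traversed at the same speed, stay within distance $\nu$ of each other. Papasoglu proved that if the subdivision of a graph $G$ has $\nu$-thin intervals, then $G$ is $f(\nu)$-hyperbolic for some function $f$. Chalopin, Chepoi, Papasoglu, and Pecatte asked whether the best possible $f$ grows faster than linearly. This paper answers the question in the affirmative. It shows that quadratic growth occurs already for planar bipartite graphs, and that $f(\nu)=\Omega(\nu^{9/4})$ in general. By counting the up-edges of shortest paths with respect to the distance from a fixed vertex, it also lowers the doubly exponential upper bound to $f(\nu)=O(\nu^3 2^{3\nu/2})$.
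\end{abstract}

\section{Introduction}
The \emph{interval} $I(x,y)$ of a graph $G=(V,E)$ is the union of all shortest $(x,y)$-paths. It splits into \emph{slices} $S_k(x,y)=\{v\in I(x,y): d(x,v)=k\}$. The \emph{interval thinness} $\kappa(G)$ is the largest distance between two vertices of a common slice. The \emph{hyperbolicity} $\delta(G)$ is the largest value, over all vertices $u,v,x,y$, of half the difference between the two largest of the sums $d(u,v)+d(x,y)$, $d(u,x)+d(v,y)$, $d(u,y)+d(v,x)$~\cite{Gromov}. Both parameters measure how far a graph is from a tree. Small hyperbolicity has many algorithmic consequences. For example, all eccentricities can be approximated in linear time with additive error $O(\delta(G))$~\cite{DG}.

Every graph satisfies $\kappa(G)\le 2\delta(G)$. No converse holds, since odd cycles have $\kappa=0$ and unbounded hyperbolicity. This obstruction disappears in the \emph{subdivision} $G^\circ$, obtained by replacing each edge of $G$ with a path of length two. A theorem of Papasoglu~\cite{Papasoglu} states that
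\[
f(\nu)=\sup\{\delta(G) : \kappa(G^\circ)\le \nu\}
\]
is finite for every $\nu$. Most definitions of hyperbolicity agree up to constant factors. Whether this one does was asked by Chalopin, Chepoi, Papasoglu, and Pecatte~\cite[Section 2.2]{CCPP}. They record a doubly exponential upper bound on $f$, and they ask for examples showing that $f$ grows faster than linearly.

This paper provides such examples and removes one exponential from the upper bound. We phrase the proof of the upper bound in the terrain terminology of Dragan and Guarnera~\cite{DG}. They classify the edges of a shortest path as going up, going down, or being horizontal, and they use hyperbolicity to bound the number of edges that do not go down. In the opposite direction, we deduce hyperbolicity from a count of up-edges.

\subsection{Our contribution}
First, we show in Section~\ref{sec:upper} that $f(\nu)=O(\nu^3 2^{3\nu/2})$. Consider two shortest paths that leave a common vertex and run side by side at distance between $2\nu$ and $3\nu$. Each time the stretch available for crossing from one to the other doubles, a shortest crossing loses an up-edge. This can happen only $O(\nu)$ times.

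In Section~\ref{sec:planar}, we construct planar bipartite graphs $G$ with $\kappa(G^\circ)\le\nu$ and $\delta(G)=\Omega(\nu^2)$. This settles the question from~\cite{CCPP}. These graphs imitate the Euclidean plane, where a path of length $R+1$ between two points at distance $R$ stays within $O(\sqrt R)$ of the segment joining them.

In Section~\ref{sec:heading}, we show that the Euclidean behavior is not extremal: $f(\nu)=\Omega(\nu^{9/4})$. We attach a heading to each point of a disk and make the price of changing the heading a concave function of the position. On long paths, the cost of a detour then grows linearly, rather than quadratically, with its width.

We do not determine the order of growth of $f$. In particular, whether $f$ is bounded by a polynomial remains open.

\subsection{Related Works}
Papasoglu~\cite{Papasoglu} used his theorem to prove that strongly geodesically automatic groups are hyperbolic. The doubly exponential bound on $f$ is attributed in~\cite{CCPP} to Chatterji and Niblo~\cite{CN}. The theorem is recalled in~\cite{CCDDMV}, with the remark that $f$ may be exponential. We are aware of no earlier superlinear lower bound and of no earlier proof of a singly exponential upper bound. Linear bounds are known under extra assumptions: if all metric triangles of $G$ have sides of length at most $\mu$, then $\delta(G)\le 16\kappa(G)+4\mu$~\cite{CDEHV}.

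Several ingredients come from earlier work. The identity in Lemma~\ref{lem:up} is that of~\cite{DG}, with eccentricity replaced by the distance from a fixed vertex. Limiting the length of a strip between two geodesics by a pigeonhole argument goes back to Papasoglu's proof. We conclude hyperbolicity through the dismantling criterion of~\cite{CCPP}. The line arrangements of Section~\ref{sec:planar} are multigrids in the sense of de Bruijn~\cite{deBruijn}. The space of Section~\ref{sec:heading} is inspired by models of a car with a position and a heading, such as~\cite{RS}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite, simple, and connected, and $\nu$ is a positive integer. We write $D(v,r)$ for the set of vertices at distance at most $r$ from $v$. The graph $G^\circ$ is bipartite, and distances between vertices of $G$ are doubled in it. Hence, $\delta(G)\le\delta(G^\circ)/2$.

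A graph is \emph{$(s,s')^*$-dismantlable} if its vertices have a linear order $\preceq$ in which every vertex $v$, except the first, has a vertex $u\prec v$ with $D(v,s)\cap\{y:y\preceq v\}\subseteq D(u,s')$.

\begin{proposition}\label{prop:dism}\cite{CCPP}
If $G$ is $(s,s')^*$-dismantlable with $0<s'<s$, then $\delta(G)\le 16(s+s')\left\lceil\frac{s+s'}{s-s'}\right\rceil+\frac12$.
\end{proposition}

Fix a vertex $w$ of a bipartite graph, and call $h(v)=d(w,v)$ the \emph{height} of $v$. An ordered pair $(u,v)$ of adjacent vertices is an \emph{up-edge} if $h(v)=h(u)+1$. Otherwise $h(v)=h(u)-1$, and it is a \emph{down-edge}.

\begin{lemma}\label{lem:up}
Let $G$ be a bipartite graph and $x,y\in V$.
\begin{itemize}
\item[$(i)$] All shortest paths from $y$ to $x$ have the same number $\U(y,x)$ of up-edges, and $2\,\U(y,x)=d(y,x)-(h(y)-h(x))$.
\item[$(ii)$] If $y\in I(w,y')$ and $x'\in I(w,x)$, then $\U(y',x')\le\U(y,x)$. If equality holds, then $x,y\in I(y',x')$.
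\end{itemize}
\end{lemma}
\begin{proof}
The numbers of down-edges and up-edges have sum $d(y,x)$ and difference $h(y)-h(x)$, which gives $(i)$. For $(ii)$, the triangle inequality gives
\[
d(y',x')\le d(y',y)+d(y,x)+d(x,x')=(h(y')-h(y))+d(y,x)+(h(x)-h(x')).
\]
By $(i)$, this is the inequality $\U(y',x')\le\U(y,x)$. Equality means that some shortest $(y',x')$-path passes through $y$ and $x$.
\end{proof}

In a metric space, we call points $z,z'$ \emph{$s$-companions} if there are points $x,y$ such that $d(x,z)+d(z,y)$ and $d(x,z')+d(z',y)$ are at most $d(x,y)+s$, and $|d(x,z)-d(x,z')|\le s$. Both constructions will use the following lemma.

\begin{lemma}\label{lem:comp}
If any two $3$-companions of $G$ are at distance at most $\theta$, then $\kappa(G^\circ)\le 2\theta+2$.
\end{lemma}
\begin{proof}
Let $z,z'\in S_k(x,y)$ in $G^\circ$. Replace each of $x,y,z,z'$ with a nearest vertex of $G$. Each distance changes by at most $2$ in $G^\circ$, that is, by at most $1$ in the units of $G$. Thus, the replacements of $z$ and $z'$ are $3$-companions in $G$, and $d_{G^\circ}(z,z')\le 2\theta+2$.
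\end{proof}

\section{Up-edges and a singly exponential upper bound}\label{sec:upper}
In this section, $G$ is a bipartite graph with $\kappa(G)\le\nu$. Set $\mu=\lfloor 3\nu/2\rfloor$ and $N=3\nu\,2^{\mu+1}$. Given two shortest paths $(p_0,\dots,p_H)$ and $(q_0,\dots,q_H)$ with $p_0=q_0=w$, we call a level $\ell$ \emph{critical} if $2\nu<d(p_\ell,q_\ell)\le 3\nu$. The next lemma assumes nothing about the distance between the paths at the other levels.

\begin{lemma}\label{lem:critical}
Any two such paths have fewer than $N$ critical levels.
\end{lemma}
\begin{proof}
We first claim that, if $\ell_1<\dots<\ell_{2^t}$ are critical levels and consecutive ones differ by at least $3\nu$, then $\U(p_{\ell_{2^t}},q_{\ell_1})\le\mu-t$. For $t=0$, we have $\U(p_{\ell_1},q_{\ell_1})=d(p_{\ell_1},q_{\ell_1})/2\le\mu$.

Assume the claim for $t$, and consider $2^{t+1}$ such levels. Let the lower half run from $j$ to $\ell$ and the upper half from $\ell'$ to $i$. Put $u=\U(p_i,q_j)$. By Lemma~\ref{lem:up} and the inductive hypothesis,
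\[
u\le\U(p_\ell,q_j)\le\mu-t \qquad\text{and}\qquad u\le\U(p_i,q_{\ell'})\le\mu-t .
\]
Suppose that $u=\mu-t$, so that all these inequalities are equalities. Let $r=\ell+2u$. As $j\le r\le\ell+3\nu\le\ell'$, we have $u\le\U(p_i,q_r)\le\U(p_i,q_{\ell'})=u$. By Lemma~\ref{lem:up}$(ii)$, both $p_\ell$ and $q_r$ belong to $I(p_i,q_j)$. They lie in the same slice, because
\[
d(p_i,q_r)=(i-r)+2u=i-\ell=d(p_i,p_\ell).
\]
Hence, $d(p_\ell,q_r)\le\nu$, and comparing heights gives $r-\ell\le\nu$. Therefore, $d(p_\ell,q_\ell)\le 2\nu$, although $\ell$ is critical. This contradiction proves the claim.

If there were $N$ critical levels, we could keep every $(3\nu)$-th of them and apply the claim with $t=\mu+1$. This would give a negative number of up-edges.
\end{proof}

Fix a breadth-first-search tree rooted at $w$. For $\ell\le h(v)$, let $v_\ell$ be the ancestor of $v$ of height $\ell$.

\begin{corollary}\label{cor:most}
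Let $x$ and $y$ be joined by a path with $k$ edges whose vertices all have height at least $H$. Then $d(x_\ell,y_\ell)\le k\nu$ for every $\ell\le H$, and $d(x_\ell,y_\ell)\le2\nu$ for all but at most $kN$ of these levels.
\end{corollary}
\begin{proof}
Let the path be $(x=v^0,\dots,v^k=y)$. Both $v^{i-1}_\ell$ and $v^i_\ell$ belong to $S_\ell(w,v)$, where $v$ is the higher of $v^{i-1}$ and $v^i$. So, they are at distance at most $\nu$, which gives the first assertion. If $d(x_\ell,y_\ell)>2\nu$, take the least $i$ with $d(x_\ell,v^i_\ell)>2\nu$. Then $\ell$ is critical for the tree paths from $w$ to $x_H$ and to $v^i_H$. By Lemma~\ref{lem:critical}, each $i$ accounts for fewer than $N$ levels.
\end{proof}

We next show that long paths contract when they are projected to a lower level. Set $\Lambda=32\nu^2N$ and $A=2\Lambda+4\nu$.

\begin{lemma}\label{lem:contract}
Under the assumptions of Corollary~\ref{cor:most}, $d(x_H,y_H)\le k/2+A$.
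\end{lemma}
\begin{proof}
If $H\le\Lambda$, then $d(x_H,y_H)\le 2H\le A$. Otherwise, cut the path into $\lceil k/(8\nu)\rceil$ pieces with at most $8\nu$ edges each. Let $u,v$ be the ends of one piece. By Corollary~\ref{cor:most}, the average of $d(u_\ell,v_\ell)$ over the levels $H-\Lambda<\ell\le H$ is at most
\[
2\nu+8\nu^2\cdot\frac{8\nu N}{\Lambda}=4\nu .
\]
Summing over the pieces, we find one of these levels with $d(x_\ell,y_\ell)\le4\nu\lceil k/(8\nu)\rceil\le k/2+4\nu$. Thus, $d(x_H,y_H)\le 2\Lambda+k/2+4\nu$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every bipartite graph $G$ with $\kappa(G)\le\nu$ has $\delta(G)=O(\nu^3 2^{3\nu/2})$. Consequently, $f(\nu)=O(\nu^3 2^{3\nu/2})$.
\end{theorem}
\begin{proof}
Order the vertices by nondecreasing height. We show that this order makes $G$ $(12A,11A)^*$-dismantlable. Let $v\ne w$, and let $y$ satisfy $h(y)\le h(v)$ and $d(v,y)\le12A$. If $h(v)\le4A$, then $u=w$ has $d(u,y)\le 4A$. Otherwise, set $H=h(v)-4A$ and $u=v_H$, and consider a shortest path from $v$ to $y$.

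If all its vertices have height at least $H$ then, by Lemma~\ref{lem:contract},
\[
d(u,y)\le d(v_H,y_H)+d(y_H,y)\le (6A+A)+4A=11A .
\]
If not, let $y'$ be its first vertex of height $H$, and let $k=d(v,y')\ge4A$. By Lemma~\ref{lem:contract},
\[
d(u,y)\le d(u,y')+d(y',y)\le (k/2+A)+(12A-k)\le 11A .
\]
Proposition~\ref{prop:dism} now gives $\delta(G)\le 8464A+\frac12=O(\nu^3 2^{3\nu/2})$. The bound on $f$ follows by applying this to subdivisions.
\end{proof}

\section{Planar graphs with thin intervals and quadratic hyperbolicity}\label{sec:planar}
Let $M$ be a positive multiple of $4$, and let $u_k=(\cos\frac{k\pi}{M},\sin\frac{k\pi}{M})$ for $0\le k<M$. The lines $\{p:\langle p,u_k\rangle=j/M\}$, $j\in\mathbb Z$, cut the open unit disk into cells. Let $G_M$ be the graph of these cells, two cells being adjacent if they share a side. It is planar.

Each edge of $G_M$ crosses exactly one line, so $G_M$ is bipartite. A generic segment between two cells crosses only the lines that separate them, one at a time. Hence, the distance between two cells is the number of lines separating them. Consider the norm $\|v\|=M\sum_k|\langle v,u_k\rangle|$. Counting the separating lines in each direction, we get
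\begin{equation}\label{eq:norm}
\bigl|\,d(x,y)-\|x-y\|\,\bigr|\le M ,
\end{equation}
where a cell is represented by any point of its closure. As $\sum_k\langle v,u_k\rangle^2=M|v|^2/2$, this norm and the Euclidean norm satisfy $M^2|v|/2\le\|v\|\le M^2|v|$.

\begin{theorem}\label{thm:planar}
The planar bipartite graph $G_M$ satisfies $\kappa(G_M^\circ)\le54M+8$ and $\delta(G_M)\ge M^2/7-2M$. In particular, $f$ grows faster than linearly.
\end{theorem}
\begin{proof}
Let cells $x,y,z$, represented by interior points, satisfy $d(x,z)+d(z,y)-d(x,y)\le3$. The left side is twice the number of lines that separate $z$ from both $x$ and $y$. So, there is at most one such line.

Let $z^*$ be the point of the segment $[x,y]$ nearest to $z$ in the Euclidean norm, and write $z-z^*=tn$ with $t\ge0$ and $|n|=1$. Then $\langle z-x,n\rangle\ge t$ and $\langle z-y,n\rangle\ge t$ whenever $t>0$. Some vector $u=\pm u_k$ has $|u-n|\le\pi/(2M)$. Since the disk has diameter $2$, both $\langle z-x,u\rangle$ and $\langle z-y,u\rangle$ are then at least $t-\pi/M$. If this exceeded $2/M$, two lines would separate $z$ from $x$ and $y$. Thus, $t<6/M$ and $\|z-z^*\|\le6M$.

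Let now $z,z'$ be $3$-companions with respect to $x,y$. By~\eqref{eq:norm}, $d(x,z)$ is within $7M$ of $\|x-z^*\|$, and similarly for $z'$. As $z^*$ and $z'^*$ lie on $[x,y]$, we get $\|z^*-z'^*\|\le14M+3$. Therefore, $d(z,z')\le 27M+3$, and Lemma~\ref{lem:comp} gives the first bound.

The norm is invariant under rotation by $\pi/M$, and hence by $\pi/4$. Let $\rho=\|(1,0)\|\ge M^2/2$. By~\eqref{eq:norm}, the three distance sums of four cells at the points $(\pm\frac12,0)$ and $(0,\pm\frac12)$ are within $2M$ of $2\rho$, $\sqrt2\rho$, and $\sqrt2\rho$. Hence, $\delta(G_M)\ge(2-\sqrt2)\rho/2-2M\ge M^2/7-2M$.
\end{proof}

\section{A superquadratic lower bound}\label{sec:heading}
In this section, we build a metric space with hyperbolicity $\Omega(\sigma^{9/4})$ in which companions are at distance $O(\sigma)$, and then we turn it into a graph. The parameter $\sigma$ is sufficiently large, and all constants hidden in $O(\cdot)$ are absolute. Set
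\[
K=\sigma^{3/2},\qquad R=\sigma^{9/4},\qquad \eta=1/60 .
\]
Note that $K/R^2=\sigma^{-3}$ and $K^3=R^2$.

\subsection{A disk with headings}
Let $X=\{(x,\xi)\in\mathbb C^2:|x|\le R,\ |\xi|\le1\}$. We call $x$ the \emph{position} and $\xi$ the \emph{heading}. Define
\[
\omega(x)=K\bigl(2-|x|^2/R^2\bigr)\qquad\text{and}\qquad\Psi(m)=|m|+|m|^2 .
\]
For $|x|\le R$, the function $\omega$ takes values in $[K,2K]$ and is $(2K/R)$-Lipschitz. For $|m|\le2$, the function $\Psi$ takes values in $[0,6]$ and is $5$-Lipschitz. A \emph{route} is a finite concatenation of straight segments in $X$ of the following two kinds.
\begin{itemize}
\item A \emph{move} goes from $(x,\xi)$ to $(x+re^{i\theta},\xi)$, where $r>0$. It costs $r\bigl(1+\eta\Psi(\xi-e^{2i\theta})\bigr)$.
\item A \emph{turn} goes from $(x,\xi)$ to $(x,\xi')$. It has \emph{size} $|\xi-\xi'|$ and costs $\omega(x)|\xi-\xi'|$.
\end{itemize}
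Costs are additive along a segment and do not change when it is reversed. Let $d(p,p')$ be the infimum of the costs of routes from $p$ to $p'$. For $p=(a,\alpha)$ and $p'=(b,\beta)$,
\begin{equation}\label{eq:rough}
|a-b|+K|\alpha-\beta|\le d(p,p')\le\min\bigl\{2|a-b|+2K|\alpha-\beta|,\ |a-b|+8K\bigr\}.
\end{equation}
For the last bound, turn to the heading $e^{2i\theta}$, where $\theta$ is the argument of $b-a$, then move to $b$ and turn to $\beta$. Thus, $(X,d)$ is a compact metric space.

A route from $p$ to $p'$ is \emph{tight} if its cost is at most $d(p,p')+7$. Every part of a tight route is tight. By~\eqref{eq:rough}, the turns of a tight route cost at most $8K+7$, so their total size is at most $9$.

Fix $p=(a,\alpha)$ and $p'=(b,\beta)$, and let $L=|a-b|$. The maps $(x,\xi)\mapsto(e^{i\psi}x,e^{2i\psi}\xi)$ preserve costs, so we assume that $b-a=L$. For $|\zeta|\le1$, the \emph{standard route} $\Gamma_\zeta$ turns from $\alpha$ to $\zeta$ at $a$, moves straight to $b$, and turns to $\beta$. Its cost is
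\[
\Phi(\zeta)=\omega(a)|\zeta-\alpha|+\omega(b)|\beta-\zeta|+L\bigl(1+\eta\Psi(\zeta-1)\bigr).
\]
Let $\zeta^*$ minimize $\Phi$, and put $\Phi^*=\Phi(\zeta^*)$. Then $d(p,p')\le\Phi^*$.

\subsection{The cost of a tight route}
Let $\Gamma$ be a tight route from $p$ to $p'$ whose moves have total Euclidean length $S>0$. Put $\Delta=S-L\ge 0$. After Euclidean length $s\in[0,S]$, let $x(s)$ be the position, $\xi(s)$ the heading, and $e^{i\theta(s)}$ the direction of motion. The last two are step functions. Put $\varphi(s)=e^{2i\theta(s)}$ and $m(s)=\xi(s)-\varphi(s)$. Integrals without limits are over $[0,S]$, and a bar denotes the average over $[0,S]$. Let $\zeta=\bar\xi$.

Suppose that the $j$-th turn occurs at $s=\tau_jS$ and adds $t_j\in\mathbb C$ to the heading. We use three nonnegative quantities:
\[
J=\int|m|-S|\bar m|,\qquad Y=\int|m-\bar m|^2,\qquad W=\sum_j\tau_j(1-\tau_j)|t_j| .
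\]
The last one measures how much turning is done away from the ends.

\begin{lemma}\label{lem:cost}
$\displaystyle\cost(\Gamma)\ge\Phi(\zeta)+\frac\Delta8+\eta(J+Y)+\frac{L^2W}{2\sigma^3}-5832$.
\end{lemma}
\begin{proof}
We first consider the moves. As $\int e^{i\theta}=L$, we have $\int(1-\cos\theta)=\Delta$ and $\int\sin\theta=0$. Moreover,
\begin{equation}\label{eq:phi}
\varphi-1=-2\sin^2\theta+2i\sin\theta-2i\sin\theta\,(1-\cos\theta).
\end{equation}
Using $\sin^2\theta\le2(1-\cos\theta)$ and $|\varphi-1|=2|\sin\theta|$, we obtain
\begin{equation}\label{eq:phibar}
S|\bar\varphi-1|\le6\Delta\qquad\text{and}\qquad\int|\varphi-1|^2\le8\Delta .
\end{equation}
The moves cost exactly $S+\eta S\Psi(\bar m)+\eta(J+Y)$. Since $\bar m=\zeta-\bar\varphi$, the Lipschitz bound on $\Psi$ gives $S\Psi(\bar m)\ge L\Psi(\zeta-1)-30\Delta$. Hence, the moves cost at least
\begin{equation}\label{eq:moves}
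L\bigl(1+\eta\Psi(\zeta-1)\bigr)+\Delta/2+\eta(J+Y).
\end{equation}

We now consider the turns. Let $c(s)=a+\tau L$, where $\tau=s/S$. The function $g=e^{i\theta}-L/S$ has $\int g=0$ and $\int|g|^2=S-L^2/S\le2\Delta$. As $x(s)-c(s)=\int(\mathbf 1_{[0,s]}-\tau)g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dev}
|x(s)-c(s)|\le\sqrt{2\Delta S\tau(1-\tau)} .
\end{equation}
By the Lipschitz bound on $\omega$ and the inequality of arithmetic and geometric means,
\[
|\omega(x(s))-\omega(c(s))|\le\frac{2K}{R}\sqrt{2\Delta S\tau(1-\tau)}\le\frac\Delta{36}+72\,\frac{K^2}{R^2}\,S\tau(1-\tau).
\]
Since $\omega$ is quadratic,
\[
\omega(c(s))=(1-\tau)\,\omega(a)+\tau\,\omega(b)+\frac{K}{R^2}L^2\tau(1-\tau).
\]
Apply the last two formulas at each turn, multiply by $|t_j|$, and sum. We have $\sum_j|t_j|\le9$, $\zeta-\alpha=\sum_j(1-\tau_j)t_j$, and $\beta-\zeta=\sum_j\tau_jt_j$. Thus, the turns cost at least
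\begin{equation}\label{eq:turns}
\omega(a)|\zeta-\alpha|+\omega(b)|\beta-\zeta|-\frac\Delta4+\frac{K}{R^2}W\,(L^2-72KS).
\end{equation}
Finally, $72KS\le L^2/2+2592K^2+72K\Delta$ and $W\le9/4$. So, the last term of~\eqref{eq:turns} is at least $L^2W/(2\sigma^3)-5832-162(K/R)^2\Delta$. For large $\sigma$, $162(K/R)^2\le1/8$. Adding~\eqref{eq:moves} and~\eqref{eq:turns} completes the proof.
\end{proof}

A route without moves has $a=b$ and costs at least $\Phi(\beta)$. Every tight route costs at most $\Phi^*+7$. Hence, Lemma~\ref{lem:cost} has the following consequence.

\begin{corollary}\label{cor:small}
We have $d(p,p')\ge\Phi^*-5832$. For every tight route with $S>0$, each of $\Phi(\zeta)-\Phi^*$, $\Delta$, $J$, $Y$, and $L^2W/\sigma^3$ is $O(1)$.
\end{corollary}

\subsection{Shapes of tight routes}
We first locate the positions along a tight route. Euclidean geometry does this up to length $\sigma^2$, and the concavity of $\omega$ takes over beyond it.

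\begin{lemma}\label{lem:position}
Every tight route with $S>0$ has $|x(s)-c(s)|=O(\sigma)$ for all $s\in[0,S]$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:small}, $S=L+O(1)$. If $L\le\sigma^2$, the claim follows from~\eqref{eq:dev}. Let $L>\sigma^2$, so that $4K\le\eta L/2$. Then
\[
\Phi(\zeta)-\Phi^*\ge\Phi(\zeta)-\Phi(1)\ge(\eta L-4K)|\zeta-1|\ge\eta L|\zeta-1|/2 .
\]
Hence, $S|\zeta-1|=O(1)$. By~\eqref{eq:phibar}, $S|\bar m|=O(1)$, and so $\int|m|=J+S|\bar m|=O(1)$. Next,
\[
\int_0^s(\xi-\zeta)=S\sum_jt_j\bigl(\max\{\tau-\tau_j,0\}-\tau(1-\tau_j)\bigr),
\]
and the $j$-th bracket has absolute value at most $\tau_j(1-\tau_j)$. This integral is therefore bounded by $SW=O(\sigma^3/L)=O(\sigma)$.

As $\varphi-1=(\xi-\zeta)+(\zeta-1)-m$, we get $\int_0^s(\varphi-1)=O(\sigma)$. Taking imaginary parts in~\eqref{eq:phi} shows that $\int_0^s\sin\theta=O(\sigma)$. This is the imaginary part of $x(s)-c(s)$. The real part is $\tau\Delta-\int_0^s(1-\cos\theta)$, which lies in $[-\Delta,\Delta]$.
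\end{proof}

We next locate the headings along a route that moves only a little.

\begin{lemma}\label{lem:short}
If a tight route from $(a,\alpha)$ to $(b,\beta)$ has $0\le S\le 2\sigma$, then each of its points is within distance $O(\sigma)$ of $\{a\}\times[\alpha,\beta]$.
\end{lemma}
\begin{proof}
Let $\pi$ be the nearest-point projection of $\mathbb C$ onto the segment $[\alpha,\beta]$. Let $\lambda$ be the largest value of $|\xi-\pi\xi|$ along the route. By convexity, it is attained at an end of one of the segments of the route. Form a second route with the same ends by applying $\pi$ to the headings at the ends of all segments. The cost of the moves increases by at most $5\eta S\lambda\le S\lambda$.

Consider a turn from $\xi$ to $\xi'$ of size $n_j>0$. Put $n_j'=|\pi\xi-\pi\xi'|$ and $e_j=\bigl||\xi-\pi\xi|-|\xi'-\pi\xi'|\bigr|$. For a projection onto a convex set, the vectors $\pi\xi-\pi\xi'$ and $(\xi-\pi\xi)-(\xi'-\pi\xi')$ have a nonnegative inner product. Hence, $n_j^2\ge n_j'^2+e_j^2$, which gives $n_j-n_j'\ge e_j^2/(2n_j)$. As $\sum_je_j\ge2\lambda$ and $\sum_jn_j\le9$, the Cauchy--Schwarz inequality yields $\sum_j(n_j-n_j')\ge2\lambda^2/9$. So, the cost of the turns decreases by at least $2K\lambda^2/9$.

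The original route is tight, and therefore $2K\lambda^2/9\le7+S\lambda$. Thus, $K\lambda=O(S+\sqrt K)=O(\sigma)$. All positions are within $S$ of $a$, so the claim follows from~\eqref{eq:rough}.
\end{proof}

\begin{lemma}\label{lem:thin}
Any two $6$-companions of $X$ are at distance $O(\sigma)$.
\end{lemma}
\begin{proof}
Fix $p$ and $p'$ as above. We claim that there is a route $\Gamma^*$ from $p$ to $p'$, of cost $d(p,p')+O(\sigma)$, such that every point of every tight route $\Gamma$ from $p$ to $p'$ is within $O(\sigma)$ of $\Gamma^*$.

Suppose first that $L\le\sigma$, and take $\Gamma^*=\Gamma_\beta$. We have $\Phi^*\ge\min\{\omega(a),\omega(b)\}|\alpha-\beta|$ and $|\omega(a)-\omega(b)|\le L$. Hence, $\Phi(\beta)\le\Phi^*+4L=d(p,p')+O(\sigma)$. By Corollary~\ref{cor:small}, $S\le2\sigma$, and Lemma~\ref{lem:short} gives the claim.

Suppose now that $L>\sigma$, and take $\Gamma^*=\Gamma_{\zeta^*}$. Its cost is $d(p,p')+O(1)$. The function $\Phi(\zeta)-\eta L|\zeta-1|^2$ is convex, so $\eta L|\zeta-\zeta^*|^2\le\Phi(\zeta)-\Phi^*=O(1)$. Hence, $|\zeta-\zeta^*|=O(\sigma^{-1/2})$. As $\xi-\zeta=(m-\bar m)+(\varphi-\bar\varphi)$, we also get from~\eqref{eq:phibar} that
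\[
\int|\xi-\zeta|^2\le2Y+2\int|\varphi-1|^2\le2Y+16\Delta=O(1).
\]
Cut $[0,S]$ into intervals with lengths between $\sigma$ and $2\sigma$. Each contains a value $s$, at which no turn occurs, with $|\xi(s)-\zeta^*|=O(\sigma^{-1/2})=O(\sigma/K)$. Choose one such value in each interval, and call $(x(s),\xi(s))$ an \emph{anchor}. By Lemma~\ref{lem:position} and~\eqref{eq:rough}, it is within $O(\sigma)$ of the point $(c(s),\zeta^*)$ of $\Gamma^*$.

Consecutive anchors are at distance $O(\sigma)$. The part of $\Gamma$ between them is tight, so it has cost $O(\sigma)$ and stays within $O(\sigma)$ of $\Gamma^*$. By Lemma~\ref{lem:short}, the part before the first anchor $(x(s),\xi(s))$ stays within $O(\sigma)$ of $\{a\}\times[\alpha,\xi(s)]$. Hence, it stays within $O(\sigma)$ of $\{a\}\times[\alpha,\zeta^*]$, which is the first turn of $\Gamma^*$. The part after the last anchor is symmetric. This establishes the claim.

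Let $z,z'$ be $6$-companions with respect to $p,p'$. Each lies on a tight route from $p$ to $p'$. So, they are within $O(\sigma)$ of points that $\Gamma^*$ reaches at some costs $r$ and $r'$. Since $\Gamma^*$ has cost $d(p,p')+O(\sigma)$, we have $r=d(p,z)+O(\sigma)$ and $r'=d(p,z')+O(\sigma)$. Therefore, $d(z,z')\le|r-r'|+O(\sigma)=O(\sigma)$.
\end{proof}

\subsection{From the space to a graph}

\begin{theorem}\label{thm:lower}
For every sufficiently large $\sigma$, there is a graph $G$ with $\kappa(G^\circ)=O(\sigma)$ and $\delta(G)\ge\sigma^{9/4}/2$.
\end{theorem}
\begin{proof}
Let $\epsilon=1/(2\,diam(X)+2)$. Choose a finite set $V\subset X$ that contains the four points $(\pm R,0)$, $(\pm iR,0)$ and has a point within distance $\epsilon$ of every point of $X$. Let $G$ be the graph on $V$ in which two points are adjacent if their distance is at most $1+2\epsilon$.

For $u,v\in V$, some route from $u$ to $v$ can be cut into $\lfloor d(u,v)\rfloor+1$ parts of cost at most $1$. Replacing the cut points with nearest points of $V$ gives $d_G(u,v)\le d(u,v)+1$. Conversely, $d(u,v)\le(1+2\epsilon)d_G(u,v)\le d_G(u,v)+1$. Thus, $3$-companions of $G$ are $6$-companions of $X$. By Lemma~\ref{lem:thin} and Lemma~\ref{lem:comp}, $\kappa(G^\circ)=O(\sigma)$.

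By~\eqref{eq:rough}, one distance sum in $G$ of the four chosen points is at least $4R-2$, and the other two are at most $2(\sqrt2R+8K+1)$. Hence, $\delta(G)\ge(2-\sqrt2)R-8K-2\ge R/2$.
\end{proof}

As $f$ is nondecreasing, Theorem~\ref{thm:upper} and Theorem~\ref{thm:lower} combine as follows.

\begin{corollary}
There are constants $c,C>0$ such that $c\,\nu^{9/4}\le f(\nu)\le C\,\nu^3\,2^{3\nu/2}$ for all sufficiently large $\nu$.
\end{corollary}

\section*{Appendix}
\textbf{List of notations}

\medskip
\begin{tabular}{cp{0.75\textwidth}}
$G^\circ$ & subdivision of $G$\\
$I(x,y)$, $S_k(x,y)$ & interval and its $k$-th slice\\
$\kappa(G)$, $\delta(G)$ & interval thinness and hyperbolicity\\
$f(\nu)$ & supremum of $\delta(G)$ over graphs with $\kappa(G^\circ)\le\nu$\\
$h(v)$, $v_\ell$ & height of $v$ and its ancestor of height $\ell$\\
$\U(y,x)$ & number of up-edges on a shortest path from $y$ to $x$\\
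$(x,\xi)$ & point of $X$ with position $x$ and heading $\xi$\\
$\omega$, $\Psi$ & price of turning and penalty for a misaligned heading\\
$\Gamma_\zeta$, $\Phi(\zeta)$ & standard route with heading $\zeta$ and its cost\\
$L$, $S$ & Euclidean distance between the end positions of a route and total Euclidean length of its moves
\end{tabular}

\end{document}
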